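\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\Dt}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Oscillatory orbits for all bounded primaries]{Oscillatory orbits in the Restricted Planar $(N+1)$ Body Problem for every bounded motion of the primaries}
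\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37N05, 70F10; Secondary 37J46, 70F15}

\begin{document}

\begin{abstract}
A body of zero mass moves in the plane, attracted by $N\ge2$ primaries which follow a solution of the $N$ body problem. Its orbit is \emph{oscillatory} if it is unbounded but does not tend to infinity as $t\to+\infty$.

We prove that oscillatory orbits exist whenever the primaries remain bounded. The masses are arbitrary. The motion of the primaries need not be periodic or recurrent, and it may come arbitrarily close to collisions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\ge2$ point masses $m_1,\dots,m_N>0$, the \emph{primaries}, move in the plane $\C$ along a solution $q=(q_1,\dots,q_N)$ of the Newtonian $N$ body problem. We choose units with $\sum m_j=1$. In the \emph{Restricted Planar $(N+1)$ Body Problem} one adds a body of zero mass, whose position $x$ is governed by
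\begin{equation}\label{ham}
H(x,\dot x,t)=\frac12|\dot x|^2-\sum_{j=1}^N\frac{m_j}{|x-q_j(t)|}.
\end{equation}
A solution is (forward) \emph{oscillatory} if
\[
\limsup_{t\to+\infty}|x(t)|=+\infty,\qquad \liminf_{t\to+\infty}|x(t)|<+\infty .
\]

Seara and Zhang \cite{SZ} found such solutions for $N=3$, when one primary has sufficiently small mass and $q$ is a particular periodic orbit of comet type. Their system is a small periodic perturbation of the circular restricted three body problem. Here we remove all of these conditions and assume only that $q$ is bounded. This includes, for instance, the bounded chaotic solutions near triple collision constructed by Moeckel \cite{Moe}.

\subsection{Oscillatory orbits in restricted problems}

Oscillatory motions appear in Chazy's classification of final motions \cite{Cha}. The first example is due to Sitnikov \cite{Si}. Alekseev \cite{Al} and Moser \cite{Mo} explained it through symbolic dynamics, the latter using McGehee's invariant manifolds of infinity \cite{Mc}.

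For $N=2$ much is known. The circular problem was treated by Llibre and Sim\'o \cite{LS} for small mass ratio, and by Guardia, Mart\'in and Seara \cite{GMS} for every mass ratio. Small eccentricities were treated in \cite{GMSS}, and the recent preprint \cite{Ell} obtains horseshoes for all masses and eccentricities. We also mention \cite{GMPS} for the full three body problem, and the variational approach of \cite{PT} to an isosceles problem.

For $N\ge3$ the results we know concern special periodic primaries. Besides \cite{SZ}, they deal with relative equilibria, either under a condition on a Melnikov function \cite{AGPY} or in particular families \cite{GMP}. For general bounded primaries, \emph{escaping} orbits have been constructed. Parabolic ones are due to Boscaggin, Dambrosio, Feltrin and Terracini \cite{BDFT}. Chen and Yu \cite{CY} obtain parabolic and hyperbolic ones from any initial position.

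\subsection{Main result}

An orbit which tends to infinity is \emph{hyperbolic} if its speed has a positive limit, and \emph{parabolic} if this limit is zero.

\begin{thm}\label{main}
Let $N\ge2$, let the masses be arbitrary, and let $q$ be any solution of the planar $N$ body problem which is defined and bounded on $[0,+\infty)$. Fix $r_0>0$.
\begin{itemize}
\item System \eqref{ham} has uncountably many oscillatory solutions with $|x(t)|\ge r_0$ for all $t\ge0$.
\item If $q$ is defined and bounded on $\R$, these solutions can be taken with $|x(t)|\ge r_0$ on $\R$, and so that both the hyperbolic and the parabolic behaviour occur as $t\to-\infty$.
\end{itemize}
\end{thm}

Newton's equations for the primaries are used only to check the hypotheses of the next theorem.

\begin{thm}\label{general}
Let $q:\R\to\C^N$ be bounded and uniformly continuous, with $\sum m_jq_j\equiv0$. Assume that no sequence of translates $q(\cdot+t_k)$ with $t_k\to+\infty$ converges locally uniformly to a constant. Then both conclusions of Theorem \ref{main} hold.
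\end{thm}

\begin{rmk}
The last assumption cannot be dropped. For fixed centres the energy is conserved, and it is nonnegative on an unbounded orbit. Then $|x|^2$ is strictly convex in $t$ outside a fixed disc, so the orbit escapes. Thus for a uniformly recurrent motion of the centres, with centre of mass at rest, oscillatory orbits exist if and only if the centres are not all at rest.
\end{rmk}

\begin{rmk}
As in \cite{SZ}, the orbits oscillate in one direction of time, and reversing time gives the backward statement. We do not obtain bilateral oscillation or a horseshoe, which are known for $N=2$. We do not treat spatial motions of the primaries.
\end{rmk}

\subsection{Scheme of the proof}

As in \cite{GMSS,SZ}, we follow a chain of doubly parabolic orbits with large but bounded angular momentum. We describe it with scattering maps, in the spirit of \cite{DLS,DKRS}. Periodic chains are also used in \cite{Ell}. In \cite{GMSS,SZ} the chain comes from transversality and from the invariant curves of a twist map. Neither is available here, and we proceed as follows.

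(I). We show that the manifolds of infinity do not coincide. We continue the parabolic orbits close to their complex singularity, a standard device for exponentially small splitting (see \cite{GMS}). We also take the direction of the parabola complex. The first Melnikov integral then dominates, and harmonic measure gives a weak lower bound for real orbits. Time stays real, so $q$ need only be continuous.

(II). We find a closed chain by minimizing an action. The idea goes back to the generating function method of Poincar\'e and Birkhoff for periodic points of twist maps. The twist comes from the moment of inertia of the primaries. Minimality replaces transversality: at each link, either the manifolds cross topologically or their distance vanishes to second order. By (I) we can ensure two consecutive crossings.

Step (II) needs time intervals on which the anisotropic part of the quadrupole averages out, and inside which the minimum is attained. For periodic primaries this is automatic. In general we find such intervals by a stopping time argument and a Liouville type lemma.

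(III). We shadow the chain by a one dimensional shooting argument, backward in time. While the primaries are far from a chosen minimal set, the massless body waits on a long excursion.

\subsection{Organization of the article}

Section \ref{s2} deals with the primaries and the choice of the time intervals. Section \ref{s3} constructs the manifolds of infinity and carries out (I). Section \ref{s4} contains (II) and (III). The Liouville type lemma is in Appendix \ref{app}.

\section{Bounded orbits of the $N$ body problem}\label{s2}

\subsection{Limit motions}

The following lemma reduces Theorem \ref{main} to Theorem \ref{general}. The centre of mass of a bounded solution is at rest, and we place it at the origin.

\begin{lem}
Let $q$ be a bounded solution of the $N$ body problem on $\R$, or on $[0,+\infty)$ and extended by $q(0)$ for $t<0$. Then $q$ satisfies the hypotheses of Theorem \ref{general}.
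\end{lem}

\begin{proof}
Let $\mathcal K$ be the kinetic energy, $\mathcal U>0$ the force function and $\mathcal E=\mathcal K-\mathcal U$. The Lagrange--Jacobi identity reads
\[
\frac{d^2}{dt^2}\sum m_j|q_j|^2=2\mathcal K+2\mathcal E=2\mathcal U+4\mathcal E .
\]
Integrating against translates of a bump function shows that $\mathcal K$ and $\mathcal U$ have uniformly bounded integrals over unit intervals. Hence $q$ is uniformly continuous.

Suppose that translates $q(\cdot+t_k)$, $t_k\to+\infty$, converge to a constant $q_*$. By Fatou's lemma $\mathcal U(q_*)<\infty$. We can therefore pass to the limit in Newton's equations and get $\nabla\mathcal U(q_*)=0$. This contradicts $q_*\cdot\nabla\mathcal U(q_*)=-\mathcal U(q_*)$.
\end{proof}

From now on $q$ is as in Theorem \ref{general}. Let $\cQ$ be the closure of its translates under locally uniform convergence. It is a compact metric space, with the flow $\theta_t\om=\om(\cdot+t)$. We fix a minimal set $\Om$ inside the forward limit set of $q$. No element of $\Om$ is constant. Put
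\[
I(\om)=\sum m_j|\om_j(0)|^2,\qquad M_k(\om)=\sum m_j\om_j(0)^k,
\]
and, for $T>0$,
\[
I_{\om,T}(t)=I(\theta_{Tt}\om),\qquad M_{\om,T}(t)=M_2(\theta_{Tt}\om).
\]

Every invariant probability measure on $\Om$ has full support, and $I\not\equiv0$ on $\Om$. So the integrals of $I$ against these measures fill a compact interval in $(0,\infty)$. By the scaling symmetry of \eqref{ham} we may assume that it is $[\underline I,1]$. We fix an ergodic measure $\mathfrak m$ with $\int I\,d\mathfrak m=1$. Since limits of long time averages are invariant measures,
\begin{equation}\label{Ibound}
\text{weak$^*$ limits of $I_{\om,T}$, with $\om\in\Om$ varying and $T\to\infty$, take values in $[\underline I,1]$.}
\end{equation}
Fix $K>2$ such that
\begin{equation}\label{K}
\underline I\,G^{-3}+2\pi G\ge13\qquad\text{for positive } G\notin(1/K,K).
\end{equation}
Let $\T=\R/2\pi\mathbb Z$ and $\bA_j=\T\times[1/(jK),jK]$, with points $z=(\alpha,G)$.

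Positive constants $c,C$, and those implied in $\cO$ and $\asymp$, depend only on the masses and on the objects fixed so far. We may replace $q$ by its mirror image $\bar q$, since this does not affect the theorem.

\subsection{The quadrupole and the choice of scale}

Let $p(s)=s/2+s^3/6$. For $u\in L^\infty(\R)$ put $t(s)=G^3\big(p(s)-p(\sigma/G)\big)$ and
\[
a[u](\sigma,G)=\frac1{G^3}\int_\R\frac{u(t(s))}{(1+s^2)^2}\,ds,\qquad
b[u](\sigma,z)=\frac3{G^3}\re\Big(e^{-2i\alpha}\int_\R\frac{u(t(s))}{(s-i)^4}\,ds\Big).
\]
Lemma \ref{gen} will show that the Melnikov potential at time scale $T$ is
\[
L_T(\om;\sigma,z)=a[I_{\om,T}]+b[M_{\om,T}].
\]
Written as integrals in $t$, both $a$ and $b$ have kernels which depend analytically, in $L^1$, on $(\sigma,z)$. So bounded weak$^*$ convergence of $u$ gives convergence of $a[u]$ and $b[u]$ with all derivatives, on compact sets. Also $a[1]=\frac\pi2G^{-3}$, and $b$ vanishes on constants. Define
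\[
\|u\|_*=\max_{|\sigma|\le1}\max\big\{\|b[u]\|_{C^2(\bA_3)},\ \|b[\bar u]\|_{C^2(\bA_3)}\big\}.
\]

\begin{prop}\label{scale}
For every $\beta>0$ one of the following holds.
\begin{itemize}
\item[(U)] There are arbitrarily large $T$ such that $\|M_{\om,T}\|_*\le\beta$ for all $\om\in\Om$.
\item[(W)] After possibly replacing $q$ by $\bar q$, there are $\gamma>0$ and $\om_*\in\Om$ with the following property. For arbitrarily large $T$ there is an interval $[t_-,t_+]$ on which $\|M_{\theta_t\om_*,T}\|_*\le\beta$, and such that for all $z\in\bA_3$ and $|\sigma|\le1$,
\[
\min_{t\in[t_-,t_+]}L_T(\theta_t\om_*;0,z)\le L_T(\theta_{t_\pm}\om_*;\sigma,z)-\gamma .
\]
\end{itemize}
\end{prop}

\begin{proof}
Assume that (U) fails. By the theorems of Birkhoff and Egorov there is a set $\mathcal G$ of positive $\mathfrak m$-measure on which the forward and backward averages of $I$ and $M_2$ converge uniformly to their means. Thus, uniformly on $\mathcal G$, the function $I_{\om,T}$ tends weak$^*$ to $1$ and $M_{\om,T}$ tends weak$^*$ to a constant. Take $\om_*\in\Om$ whose orbit meets $\mathcal G$ at arbitrarily large positive and negative times.

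This orbit is dense in $\Om$. So for each large $j$ there are $t_-<t_+$, with $\theta_{t_\pm}\om_*\in\mathcal G$, such that
\[
d_j(T)=\max_{t\in[t_-,t_+]}\|M_{\theta_t\om_*,T}\|_*
\]
exceeds $\beta$ at $T=j$. The function $d_j$ is continuous. It tends to $0$ as $T\to\infty$, because $(t_+-t_-)/T\to0$. Let $T_j>j$ be the largest solution of $d_j(T)=\beta$, and let the maximum be attained at $t_j$.

Along a subsequence $M_{\theta_{t_j}\om_*,T_j}$ has a weak$^*$ limit $u$. Since $\|u\|_*=\beta$, it is not constant. Moreover $|t_\pm-t_j|/T_j\to\infty$. Otherwise $u$ would be a translate of a limit taken at points of $\mathcal G$, and hence constant.

We apply Lemma \ref{liouville}, with the notation $u^\Lambda$ of Appendix \ref{app}. After a possible reflection, there is $\Lambda\ge1$ such that for each $z\in\bA_3$ the function
\[
\tau\mapsto3G^{-3}\re\big(e^{-2i\alpha}u^{\Lambda G^3}(\tau)\big)
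\]
takes a negative value. By compactness there are $\gamma>0$ and a finite set of $\tau$ on which its minimum is at most $-2\gamma$, for every $z$.

Put $T=\Lambda T_j$, so that $d_j(T)\le\beta$. The function above is the limit of $b[M_{\theta_t\om_*,T}](0,z)$ at $t=t_j+T_j\tau$, and these times lie in $[t_-,t_+]$ for large $j$. By \eqref{Ibound}, the minimum in (W) is at most $\frac\pi2G^{-3}-2\gamma+o(1)$. At $t_\pm$ we have $L_T=\frac\pi2G^{-3}+o(1)$.
\end{proof}

\section{The invariant manifolds of infinity}\label{s3}

\subsection{Setup and parabolic solutions}

Let $T$ be large and $\eps=T^{-2/3}$. For any $\om\in\cQ$ we consider \eqref{ham} with $\om$ in place of $q$, measuring length in units of $1/\eps$ and time in units of $T$. The primaries are then at $Q_j(t)=\eps\om_j(Tt)$. We write $\om\cdot t=\theta_{Tt}\om$.

Let $r=|x|$, and let $E=\frac12|\dot x|^2-1/r$ be the Kepler energy. Where the angular momentum $G$ is positive, define coordinates $(\sigma,\ell,\alpha,G)$ by
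\[
A=\sigma+iG=\bar x\dot x,\qquad B=\sigma-iG,\qquad x=\tfrac12e^{-\ell+i\alpha}B^2 .
\]
We shall allow complex values of these coordinates, and then write $x^*$ for the continuation of $\bar x$. We have
\[
x^*=\tfrac12e^{-\ell-i\alpha}A^2,\qquad r=\tfrac12e^{-\ell}AB,\qquad rE=e^\ell-1 .
\]
The Liouville form is $\re(B\,d\log x)=\ell\,d\sigma+G\,d\alpha+d(2\sigma-\sigma\ell)$. So the coordinates are canonical, and we can use the Poincar\'e--Cartan form
\[
\Theta=\ell\,d\sigma+G\,d\alpha-H\,dt .
\]

The equations of motion are $\ddot x=-(1+\varphi_+)x/r^3$ and $\ddot x^*=-(1+\varphi_-)x^*/r^3$. Here
\[
1+\varphi_+=\sum m_j(1-Q_j/x)^{-1/2}(1-\bar Q_j/x^*)^{-3/2},
\]
and $\varphi_-$ is obtained by exchanging the two exponents. It follows that
\begin{equation}\label{AB}
\dot x=A/x^*,\quad \dot x^*=B/x,\quad r\dot A=2e^\ell-1-\varphi_+,\quad r\dot B=2e^\ell-1-\varphi_- .
\end{equation}
Put $P=A^2(3B-A)/12=G^3\big(p(\sigma/G)+i/3\big)$. On a Kepler parabola, $P$ is the time measured from one of its two complex singularities. From \eqref{AB} we get
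\begin{equation}\label{ode}
\begin{aligned}
\dot P&=e^\ell\Big(2e^\ell-1-\varphi_++\frac{A}{2B}(\varphi_+-\varphi_-)\Big),&
\dot G&=\frac{\varphi_--\varphi_+}{2ir},\\
\dot\alpha&=\frac1{ir}\Big(\frac{\varphi_-}B-\frac{\varphi_+}A\Big)-\frac{2G(e^\ell-1)}{rAB},&
\dot E&=-\frac{B\varphi_++A\varphi_-}{2r^3}.
\end{aligned}
\end{equation}

We regard this as a system for $(P,\alpha,G,E)$. The quotient $s=\sigma/G$ is recovered from
\[
\zeta:=P/G^3=(s+i)^2(s-2i)/6 .
\]
We take the branch with $s=0$ at $\zeta=i/3$, which is holomorphic off the slits $i(-\infty,0]$ and $i[2/3,\infty)$. Away from $\zeta=2i/3$ it satisfies
\[
|s+i|\asymp\min(|\zeta|^{1/2},|\zeta|^{1/3}),\qquad |s-i|\asymp\max(1,|\zeta|^{1/3}).
\]
Finally, $\ell$ is the small root of $e^\ell(e^\ell-1)=EAB/2$.

Let $d,\mu_0$ be small constants. We call complex data $(P_0,\alpha_0,G_0)$ \emph{admissible} if $G_0$ is within $d$ of $[1/(4K),4K]$, and $\zeta_0=P_0/G_0^3$ and $\lambda=|e^{i\alpha_0}|$ satisfy
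\begin{gather*}
0<\im\zeta_0<\tfrac12,\qquad |\re\zeta_0|<4p(8K)\im\zeta_0,\\
\mu:=\eps^2\big(\lambda^2|P_0|^{-2}+\lambda^{-2}|P_0|^{-1/2}\big)<\mu_0 .
\end{gather*}
We use the weights
\[
\rho=|P_0|+|t|,\qquad R=\max(\rho^{1/2},\rho^{2/3}),\qquad h=(|P_0|/\rho)^{1/2}.
\]

\begin{lem}\label{parab}
For admissible data and each sign, \eqref{ode} has a solution on $\pm t\ge0$ which takes these data at $t=0$ and satisfies
\[
|P-P_0-t|/\rho+|\alpha-\alpha_0|+|G-G_0|+R|E|/h\le C\mu .
\]
It is the only solution with these data for which the left side stays below a small constant. It is holomorphic in the data and continuous in $\om\in\cQ$.
\end{lem}

\begin{proof}
Consider the tube
\[
|P-P_0-t|\le d\rho,\qquad |\alpha-\alpha_0|\le d,\qquad |G-G_0|\le d,\qquad R|E|\le d .
\]
In it $\zeta=\zeta_0+t/|G_0|^3+\cO(d\rho)$. For small $d$, this point is at distance at least $c\rho$ from the lower slit and at least $c$ from the upper one. Hence
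\[
|A|\asymp\min(\rho^{1/2},\rho^{1/3}),\quad |B|\asymp\max(1,\rho^{1/3}),\quad |r|\asymp R,\quad |Ar|\asymp\rho,
\]
and $|\ell|\le CR|E|$. Since $\sum m_jQ_j=0$,
\[
\varphi:=|\varphi_+|+|\varphi_-|\le C\eps^2\big(|x|^{-2}+|x^*|^{-2}\big)\le C\mu h .
\]
So the right sides of \eqref{ode} are holomorphic in the tube and satisfy
\begin{equation}\label{rhs}
|\dot P-1|+\rho|\dot\alpha|\le C(R|E|+\varphi),\qquad R|\dot G|+R\rho|\dot E|\le C\varphi .
\end{equation}

Take the sign $+$; the other is identical. Integrate the equations for $P,\alpha,G$ from $0$, and the equation for $E$ from $+\infty$ with $E(+\infty)=0$. Use the norm
\[
\sup_{t\ge0}\max\big\{|P-P_0-t|/\rho,\ |\alpha-\alpha_0|,\ |G-G_0|,\ C_0R|E|/h\big\}.
\]
We have $\int_t^\infty h/\rho=2h(t)$ and $\int_0^\infty h/R\le C$. Therefore the integral operator maps the ball of radius $d$ holomorphically into the ball of radius $C(d/C_0+C_0\mu)$. Choose $C_0$ large and then $\mu_0$ small, so that this radius is less than $d/10$. By Cauchy estimates the operator is a contraction on the ball of radius $d/2$.

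For the fixed point, \eqref{rhs} gives first $R|E|\le C\mu h$ and then the other bounds. The iterates starting from the Kepler parabola are holomorphic in the data and, by dominated convergence, continuous in $\om$. Both properties pass to the limit.
\end{proof}

For large $T$, all data $(\sigma,z)$ in a fixed complex neighbourhood of $[-2,2]\times\bA_4$ are admissible. There $\mu\asymp\eps^2$ and $|x|\asymp|x^*|\asymp R\asymp(1+|t|)^{2/3}$. So \eqref{rhs} gives
\begin{equation}\label{decay}
\varphi+|\ell|\le C\eps^2R^{-2},\qquad (\alpha,G)(t)=Z^\pm+\cO(\eps^2R^{-3/2}),
\end{equation}
with limits $Z^\pm(\om;\sigma,z)=z+\cO(\eps^2)$. Let $\ell^\pm(\om;\sigma,z)$ be the value of $\ell$ at $t=0$. By uniqueness, these functions are real on real data.

To a real state $\xi=(t,\sigma,\ell,z)$ in this domain, with $|\ell|$ small, we attach
\[
\dt^\pm(\xi)=\ell^\pm(\om\cdot t;\sigma,z)-\ell,\qquad z^\pm(\xi)=Z^\pm(\om\cdot t;\sigma,z).
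\]
The sets $\cW^\pm=\{\dt^\pm=0\}$ are pieces of the stable and unstable manifolds of infinity. By uniqueness they are locally invariant, and $z^\pm$ is constant along the orbits in $\cW^\pm$. Being swept out by the flow, they are also $C^1$ in $t$.

A solution crosses the domain in bounded time. Comparing it with the solution in $\cW^-$ that has the same $(\sigma,z)$ at one instant, we see that during the crossing
\begin{equation}\label{transport}
\text{$\dt^-$ changes by a factor $\asymp1$, and $z^-$ changes by $\cO(|\dt^-|)$.}
\end{equation}

\subsection{Long excursions}

A state in this domain with $\sigma=0$ is a pericentre. We call it a \emph{passage}, and we use $(t,\dt^+,z^+)$ as its coordinates.

\begin{lem}\label{exc}
There is $\dt_0>0$ such that the following holds for large $T$. Let $\xi$ be a passage with $z^-(\xi)\in\operatorname{int}\bA_2$, and suppose that $\dt=\dt^-(\xi)$ satisfies $|\dt|<\dt_0$.
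\begin{itemize}
\item As $t\to-\infty$, the solution is hyperbolic if $\dt<0$ and parabolic if $\dt=0$.
\item If $\dt>0$, there is a previous passage $\cP\xi$, which depends continuously on $(\om,\xi)$. The excursion between the two passages lasts a time $\asymp\dt^{-3/2}$ and reaches a distance $\asymp1/\dt$. Moreover
\[
\dt^+(\cP\xi)\asymp\dt,\qquad |z^+(\cP\xi)-z^-(\xi)|\le C\dt^{3/5}.
\]
\end{itemize}
On all these arcs $r\ge c$.
\end{lem}

\begin{proof}
The case $\dt=0$ follows from Lemma \ref{parab}. The two directions of time are symmetric, so we argue forward. We start from a passage at $t=0$ with $z\in\bA_3$ and small $\dt=\dt^+\ne0$.

\emph{Step 1.} Compare the solution with the one in $\cW^+$ that has the same initial $(\sigma,z)$. Let $e$ be the difference of their energies, so that $-e(0)/\dt\asymp1$. Let $w$ be the sum of the absolute differences of $P/\rho$, $\alpha$ and $G$.

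We apply Cauchy estimates to \eqref{rhs}, with $\varphi\le C\eps^2R^{-2}$. We change $E$ first, and then the other variables with $E$ at its parabolic value. As long as $w+R|e|$ is small, this gives
\[
w(t)\le C\int_0^t\Big(\frac{R|e|}\rho+\frac w{R^3}\Big),\qquad
|\dot e|\le\frac{C\eps^2}{R^3\rho}\,(R|e|+w).
\]
Gronwall's lemma gives $w\le CR\sup_{[0,t]}|e|$, and then $|e-e(0)|\le\frac12|e(0)|$. These bounds persist until $R=|\dt|^{-2/5}$. Up to that time $r$ increases, by \eqref{AB}. At that time, by \eqref{decay},
\[
r=r_1\asymp|\dt|^{-2/5},\qquad -E/\dt\asymp1,\qquad |\ell|+|(\alpha,G)-z^+(\xi)|\le C|\dt|^{3/5}.
\]

\emph{Step 2.} Consider the Laplace vector
\[
\mathbf a=x/r+iG\dot x=e^{i\alpha}\big(1+2iG(e^\ell-1)/A\big).
\]
The perturbing force is $\cO(\eps^2r^{-4})$. So, while $G$ and $\dot x$ are bounded,
\begin{equation}\label{far}
|\dot E|\le C\eps^2r^{-4}|\dot x|,\qquad |\dot G|+|\dot{\mathbf a}|\le C\eps^2r^{-3},
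\end{equation}
and $-\ddot r\asymp r^{-2}$ for large $r$. On an arc where $r$ is monotone between $r_1$ and $r_2>r_1$, we therefore have $\dot r^2\ge c(1/r-1/r_2)$. Hence
\begin{equation}\label{int}
\int r^{-k}\,dt\le Cr_1^{3/2-k},\qquad k=3,4 .
\end{equation}
Also $|\dot x|\le Cr_1^{-1/2}$ while $|E|\le1/r_1$. Thus, as long as $r$ increases, $E$ changes by $\cO(|\dt|^{6/5})$, and $G$ and $\mathbf a$ change by $\cO(|\dt|^{3/5})$.

If $\dt<0$, then $\dot r^2\ge2E\ge c|\dt|$ and the orbit is hyperbolic. If $\dt>0$, the orbit reaches an apocentre with $r\asymp1/\dt$ after a time $\asymp\dt^{-3/2}$. There
\begin{equation}\label{apo}
-E\asymp\dt,\qquad (\arg\mathbf a,G)=z^+(\xi)+\cO(\dt^{3/5}).
\end{equation}

\emph{Step 3.} After the apocentre, \eqref{int} applies until $r$ has dropped to a large constant. From then on $\dot\sigma=2E+(1+\cO(\eps^2))/r\ge c$, so $\sigma$ vanishes within bounded time. By \eqref{far}, $E$ and $G$ change by $\cO(\eps^2)$ during the whole descent.

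We thus reach a passage $\xi'$ with $|\dt^-(\xi')|\le C(\dt+\eps^2)$. Steps 1 and 2 apply backward from $\xi'$. They show that $\dt^-(\xi')>0$, and that \eqref{apo} also holds with $\dt^-(\xi')$ and $z^-(\xi')$. Comparing the two versions of \eqref{apo} gives the estimates. Continuity follows because all the zeros of $\sigma$ involved are simple.
\end{proof}

\subsection{Scattering maps}

We call $\nu=(\om,\sigma)\in\cQ\times[-1,1]$ a \emph{cut}. Given $z$, consider the backward and forward parabolic solutions with data $(\sigma,z)$ at $t=0$. They form a broken orbit, in which $\ell$ jumps by
\[
\Dt_\nu=\ell^+-\ell^- .
\]
Let $\cA_\nu$ be the sum of the integrals of $\Theta$ over its two halves, which converge by \eqref{decay}. Its limits $z^\pm=(\alpha^\pm,G^\pm)$ are related by
\[
z^+=f_\nu(z^-),\qquad f_\nu=Z^+\circ(Z^-)^{-1}.
\]
Where $\Dt_\nu=0$ the broken orbit is a true doubly parabolic orbit, and $f_\nu$ gives its scattering.

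Each of $z$, $z^-$, $z^+$ and $y=(\alpha^-,G^+)$ can serve as a coordinate for the broken orbits. They differ by $\cO(\eps^2)$, together with their derivatives. For a state $\xi$ and $\nu=(\om\cdot t,\sigma)$ we have
\begin{equation}\label{pm}
\dt^+(\xi)-\dt^-(\xi)=\Dt_\nu,\qquad z^+(\xi)=f_\nu(z^-(\xi)).
\end{equation}

\begin{lem}\label{gen}
The function $S_\nu(y)=\cA_\nu-G^+(\alpha^+-\alpha^-)$ is analytic in $(\sigma,y)$, continuous in $\om$, and satisfies
\[
G^+-G^-=\partial_\alpha S_\nu,\qquad \alpha^+-\alpha^-=-\partial_GS_\nu,\qquad \partial_\sigma S_\nu=-\Dt_\nu .
\]
The derivative of $S_{(\om\cdot t,\sigma)}(y)$ at $t=0$ is a positive multiple of $\Dt_\nu$. Moreover $S_\nu=\eps^2L_T+\cO(\eps^3)$ in $C^3([-1,1]\times\bA_3)$.
\end{lem}

\begin{proof}
For a family of solutions, the differential of $\int\Theta$ is the difference of the values of $\Theta$ at the two ends. We apply this to each half, cut at a variable time $t$, and let the other end tend to infinity. There $\ell\,d\sigma=\cO(R^{-3/2})$, by \eqref{decay} and Cauchy estimates. We obtain
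\[
d\cA=G^+d\alpha^+-G^-d\alpha^--\Dt\,d\sigma+(H^+-H^-)\,dt,
\]
where $H^\pm$ is the value of $H$ at $\ell=\ell^\pm$. Since $\partial_\ell H=\dot\sigma>0$, the statements on derivatives follow.

Write $H=E-V$. Then
\[
S=\int V\,dt+\int(\ell\dot\sigma-E)\,dt+\int(G-G^+)\,d\alpha .
\]
The last two integrals are $\cO(\eps^4)$, by \eqref{AB}, \eqref{rhs} and \eqref{decay}. Moreover
\[
V=\eps^2\Big(\frac{I_{\om,T}}{4r^3}+\frac3{4r}\re\frac{M_{\om,T}}{x^2}\Big)+\cO(\eps^3r^{-4}).
\]
With relative error $\cO(\eps^2)$, we can replace the orbit by the parabola $x=\frac12e^{i\alpha}G^2(s-i)^2$, on which $dt=Gr\,ds$. This gives $\eps^2L_T$. These estimates hold for the holomorphic extensions on a fixed complex neighbourhood, and hence in $C^3$.
\end{proof}

When $\Dt_\nu=0$ we may \emph{slide} the cut along the orbit, replacing $\nu$ by $(\om\cdot t,\sigma(t))$. This changes none of $z^\pm$, $\cA$ and $S$.

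\subsection{Splitting of the manifolds}

Note that $\eps^2=T^{-4/3}$ is much smaller than $T^{-13/10}$.

\begin{prop}\label{split}
After possibly replacing $q$ by $\bar q$, the following holds for all large $T$. There are $\nu_*\in\Om\times[-1,1]$ and a point $z_*=(\alpha_*,G_*)$, with $|G_*-1|\le1/50$, such that $\Dt_{\nu_*}(z)\ne0$ for real $z$ with $|z-z_*|\le cT^{-13/10}$.
\end{prop}

\begin{proof}
\emph{Step 1: a nonzero integral.} Take $\om\in\Om$ and write $M_k(u)=M_k(\theta_u\om)$. These moments determine the rational function $\sum m_j/(x-\om_j(u))$ of $x$. If all of them were constant, its poles would not move and $\om$ would be constant. Let $k\ge2$ be the first index with $M_k$ not constant, and put
\[
\Phi(v)=\int_\R\overline{M_k(u)}\,(u+v)^{-k-3/2}\,du,\qquad \im v>0 .
\]
The Fourier transform of $(u+i)^{-k-3/2}$ is smooth and nonzero on the positive half-line. If $\Phi$ vanished on $\im v=1$ both for $\om$ and for $\bar\om$, the spectrum of the bounded function $M_k$ would lie in $\{0\}$, and $M_k$ would be constant. So after a reflection and a translation we may assume $\Phi(i)\ne0$.

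\emph{Step 2: splitting at a complex point.} Let $\lambda_0>0$ be a small constant, and take the data
\[
P_0=i/T,\qquad e^{i\alpha_0}=\lambda=\lambda_0\sqrt\eps,\qquad G_0=1 .
\]
Then $\mu=\lambda_0^2+o(1)$, so the data are admissible and $\ell^\pm=\cO(\lambda_0^2)$. We claim that $|\ell^+-\ell^-|$ is bounded below as $T\to\infty$. Suppose instead that $\ell^+$ and $\ell^-$ have a common limit $\ell_*$ along a sequence.

At $t=0$, both solutions have $B\to-2i$ and $A^2\sim2iP_0$. Therefore
\[
x(0)\sim-2\lambda e^{-\ell_*},\qquad x^*(0)\sim ie^{-\ell_*}P_0/\lambda .
\]
Put $t=u/T$, with $u$ in a compact set. By \eqref{AB}, $\dot B$ and $\dot x/x=A/r^2$ are $\cO(1/R)$. So $B$ and $x$ are constant up to a relative error that tends to zero. Integrating $\dot x^*=B/x$, and writing $v=ie^{-2\ell_*}$, we find
\[
\frac{x^*}\eps\to\frac{ie^{\ell_*}}{\lambda_0}(u+v),\qquad \frac\eps x\to0,\qquad \frac{Tr^2}B\to u+v,\qquad \frac AB\to0 .
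\]

Now $e^{\ell^\pm}-1=-r(0)\int_0^{\pm\infty}\dot E\,dt$. By \eqref{rhs} the integrand is dominated by $C(1+|u|)^{-3/2}du$. Subtract the two identities, insert $\dot E$ from \eqref{ode}, and pass to the limit. This gives
\[
0=\int_\R(u+v)^{-3/2}\Big[\sum_jm_j\Big(1-\frac{\lambda_0\,\overline{\om_j(u)}}{ie^{\ell_*}(u+v)}\Big)^{-3/2}-1\Big]du .
\]
Expand by the binomial series. The terms of order less than $k$ have constant moments, so they integrate to zero. The integral therefore equals $c_k(\lambda_0/i)^k\big(\Phi(i)+\cO(\lambda_0)\big)$ with $c_k>0$. For small $\lambda_0$ this is not zero, and the claim follows.

\emph{Step 3: return to real data.} Keep $G_0=1$. We may assume $|\Dt|\le1$ on all admissible data. Let $e^{-D}$ be the maximum of $|\Dt|$ over real $\alpha$ and $|\sigma|\le1$.

For such $\sigma$ the data are admissible when $\eps^{3/4}\le|e^{i\alpha}|\le1$. By the three circles theorem, $|\Dt|\le e^{-D/4}$ at $e^{i\alpha}=\lambda_0\sqrt\eps$.

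With this $\alpha$, the data are admissible on the region
\[
|\arg(P_0/i)|\le2\pi/5,\qquad \im P_0\le1/3,\qquad |P_0|\ge1/(2T).
\]
Its upper side contains the segment $\{p(\sigma)+i/3:|\sigma|\le1\}$. Using the map $(P_0/i)^{5/4}$, one sees that this segment has harmonic measure at least $cT^{-5/4}$ at the point $i/T$. Since $\log|\Dt|$ is subharmonic, Step 2 gives $D\le D_1:=CT^{5/4}$.

\emph{Step 4: a ball without zeros.} Fix a real $\sigma\in[-1,1]$ and a real point $z'=(\alpha',1)$ with $|\Dt(z')|\ge e^{-D_1}$. Let $d_1\le1/50$ be a small constant. Let $z_*$ maximize
\[
|\Dt(z)|\,e^{-D_1|z-z'|/d_1}
\]
over real $z$ with $|z-z'|\le2d_1$. Then $|z_*-z'|\le d_1$ and $|\Dt(z_*)|\ge e^{-D_1}$.

For a real unit vector $\mathbf v$ and complex $w$, consider $\log|\Dt(z_*+w\mathbf v)/\Dt(z_*)|$. This subharmonic function is at most $D_1|w|/d_1$ on the circle $|w|=d_1$ and on its real diameter. On the two half-discs compare it with a multiple of $\re(\mp iw)^{25/26}$. It follows that it is at most $CD_1|w|^{25/26}$, which is bounded for $|w|\le T^{-13/10}$. The Schwarz lemma now excludes zeros with $|w|\le cT^{-13/10}$.
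\end{proof}

\section{Oscillatory orbits in the restricted problem}\label{s4}

\subsection{Closed chains of least action}

Given points $z_0,z_1,\dots$ of $\bA_1$, we single out two kinds of indices $k$.
\begin{itemize}
\item The index is \emph{crossing} if, for some $\om_k\in\Om$, the passages $\xi_k(t)=(t,0,z_k)$ of the motion $\om_k$ satisfy $t\,\dt^-(\xi_k(t))<0$ for small $t\ne0$, and
\[
|z^-(\xi_k(t))-z_{k-1}|^2=o\big(|\dt^-(\xi_k(t))|\big)\qquad\text{as }t\to0 .
\]
\item The index is \emph{flat} if, for all $\nu\in\Om\times[-1,1]$, we have $f_\nu(z_{k-1})=z_k$ and $|\Dt_\nu|\le C|z^+-z_k|^2$ for $z^+$ near $z_k$.
\end{itemize}

\begin{prop}\label{chain}
After possibly replacing $q$ by $\bar q$, there are arbitrarily large $T$ with the following property. There are points $z_0,\dots,z_n=z_0$ in $\bA_1$ such that every index $1\le k\le n$ is crossing or flat, and the indices $1$ and $n$ are crossing.
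\end{prop}

\begin{proof}
Take a small $\beta$, and then a large $T$ given by Proposition \ref{scale}. The constants below do not depend on $\beta$ or $T$. We define a compact set $\Pi$ of cuts.
\begin{itemize}
\item In case (U), let $\Pi=\Om\times[-1,1]$. This case is invariant under reflection, so we may also assume that Proposition \ref{split} holds for $q$.
\item In case (W), let $\Pi=\{\theta_t\om_*:t_-\le t\le t_+\}\times[-1,1]$.
\end{itemize}
Suppose that $\nu$ minimizes $S_\nu(y)$ over $\Pi$, for some $y\in\bA_3$. In case (W) it cannot lie at $t=t_\pm$, by Lemma \ref{gen}. So in both cases the derivative along the flow vanishes, and
\begin{equation}\label{min}
\text{a minimizer $\nu\in\Pi$ of $S_\nu(y)$ has $\Dt_\nu=0$.}
\end{equation}
Under sliding it remains a minimizer. Hence it stays in $\Pi$ as long as $|\sigma|\le1$.

For $\nu\in\Pi$, Lemma \ref{gen} and \eqref{Ibound} give $S_\nu=\eps^2(a_\nu(G)+\cO(\beta))$ in $C^2(\bA_3)$, where
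\[
\underline I\,G^{-3}\le a_\nu\le2G^{-3},\qquad \|a_\nu\|_{C^3}\le C .
\]
Consider a composition of at most $2\eps^{-2}$ maps $f_{\nu_j}$, along an orbit in $\bA_3$. It changes $G$ by $\cO(\beta)$, and its differential is
\begin{equation}\label{twist}
\begin{pmatrix}1&-\eps^2\sum_ja_{\nu_j}''(G)\\0&1\end{pmatrix}+\cO(\beta).
\end{equation}
In particular, such compositions are defined on $\bA_2$.

\emph{Step 1: minimization.} Fix $n$ with $1\le n\eps^2\le2$, and lift the angles to $\R$. A \emph{closed chain} consists of cuts $\nu_1,\dots,\nu_n\in\Pi$ and points $z_k=(\alpha_k,G_k)\in\bA_3$ with
\[
z_k=f_{\nu_k}(z_{k-1}),\qquad z_n=z_0+(2\pi,0).
\]
Its \emph{action} is $\sum\cA_{\nu_k}$. For any $k$ the action equals $\Psi(G_k)+\cO(\beta)$, where
\[
\Psi(G)=\eps^2\sum_ja_{\nu_j}(G)+2\pi G .
\]
We have $\Psi(1)<11$. By \eqref{K}, $\Psi\ge13$ outside $(1/K,K)$.

Take arbitrary cuts in $\Pi$, indexed cyclically, and fix $k$. Let $y=(\alpha,G)\in\bA_2$. By \eqref{twist}, exactly one orbit of $f_{\nu_{k+1}},\dots,f_{\nu_{k+n-1}}$ has initial momentum $G$ and final angle $\alpha+2\pi$. Let $\tilde\alpha(y)$ be its initial angle and $\tilde G(y)$ its final momentum. Then
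\begin{equation}\label{tilde}
\partial_\alpha\tilde\alpha=1+\cO(\beta),\qquad \partial_\alpha\tilde G=\cO(\beta),\qquad \partial_G\tilde\alpha=\cO(1).
\end{equation}
Let $W(y)$ be the action of this orbit plus $G(\tilde\alpha-\alpha)$. For any $\nu\in\Pi$, Lemma \ref{gen} gives
\begin{equation}\label{grad}
d(S_\nu+W)=(\tilde G-G^-)\,d\alpha+(\tilde\alpha-\alpha^+)\,dG .
\end{equation}
So a critical point of $S_\nu+W$ is a closed chain with $\nu$ as its $k$-th cut, and the critical value is its action.

Moreover $S_\nu+W=\Psi(G)+\cO(\beta)$, with $\Psi$ formed from these cuts. The minimum over $\bA_2$ is therefore interior and less than $12$. Thus closed chains exist. By compactness one of them has least action $\cA_{\min}$, and it lies in $\bA_1$. We fix this chain.

\emph{Step 2: a quadratic inequality.} Fix $k$, form $W$ from the other cuts of the chain, and put $F_\nu=S_\nu+W-\cA_{\min}$. The minimum of $S_\nu+W$ is the action of some closed chain. Hence
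\[
F_\nu(y)\ge0\qquad\text{for all }\nu\in\Pi,\ y\in\bA_2 .
\]
Also $F_\nu$ and $\partial_G^2F_\nu$ are $\cO(1)$, while $\partial^2_\alpha F_\nu=\cO(\beta)$. Taylor's formula for a nonnegative function gives, on $\bA_1$,
\begin{equation}\label{landau}
|\partial_\alpha F_\nu|^2\le C\beta F_\nu,\qquad |\partial_GF_\nu|^2\le CF_\nu .
\end{equation}

Let $y(\nu)=(\alpha(\nu),G_k)$ describe the broken orbit with cut $\nu$ and $z^+=z_k$. Put $\cF(\nu)=F_\nu(y(\nu))$. At $y_k=(\alpha_{k-1},G_k)$ we have $\tilde\alpha=\alpha_k$ and $\tilde G=G_{k-1}$. So \eqref{tilde}, \eqref{grad} and \eqref{landau} give
\begin{equation}\label{quad}
|f_\nu^{-1}(z_k)-z_{k-1}|^2\le C\cF(\nu).
\end{equation}
If $\cF(\nu)=0$, then $y(\nu)=y_k$ and $\nu$ minimizes $S_\nu(y_k)$. By \eqref{min}, the zeros of $\cF$ are true orbits, and the zero set is invariant under sliding. Since $\nu_k$ is a zero, there is also a zero of the form $(\om_k,0)$.

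\emph{Step 3: every index is crossing or flat.} The function $\sigma\mapsto\cF(\om_k,\sigma)$ is analytic and nonnegative.

Suppose first that it is not identically zero. Then $\cF\sim\gamma_1\sigma^{2m}$ for some $\gamma_1>0$ and $m\ge1$. By \eqref{quad} and analyticity, $|d\alpha/d\sigma|\le Cm\sqrt{\gamma_1}\,|\sigma|^{m-1}$ for small $\sigma$. Using \eqref{landau} we get
\[
\frac{d\cF}{d\sigma}=-\Dt+\partial_\alpha F\,\frac{d\alpha}{d\sigma},\qquad
\Big|\partial_\alpha F\,\frac{d\alpha}{d\sigma}\Big|\le C\sqrt\beta\,m\gamma_1|\sigma|^{2m-1}\le\frac12\Big|\frac{d\cF}{d\sigma}\Big| .
\]
Hence $-\Dt$ has the sign of $\sigma$, and $\cF=o(|\Dt|)$.

Consider the state at time $0$ with this $\sigma$, with $\dt^+=0$ and with $z^+=z_k$. By \eqref{pm} it has $\dt^-=-\Dt$. Its orbit contains the passage $\xi_k(t)$, where $t$ depends continuously on $\sigma$ and has the opposite sign. By \eqref{transport} and \eqref{quad}, the index $k$ is crossing.

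Suppose next that $\cF(\om_k,\cdot)\equiv0$. The set of $t$ with $\cF(\om_k\cdot t,\cdot)\equiv0$ is closed. It is also open, because sliding gives an interval of zeros in $\sigma$ at all nearby times, and $\cF$ is analytic in $\sigma$.

In case (W) this set would reach the ends of $\Pi$, which is impossible. So we are in case (U), and $\cF\equiv0$ on $\Pi$ by the minimality of $\Om$. Then $f_\nu(z_{k-1})=z_k$ for all $\nu\in\Pi$, and both $F_\nu$ and $\nabla_yF_\nu$ vanish at $y_k$. The same is then true of $\Dt_\nu=-\partial_\sigma F_\nu$ and its gradient. Thus $k$ is flat.

\emph{Step 4: two consecutive crossings.} In case (W) all indices are crossing. In case (U) we choose $n$ with the help of Proposition \ref{split}.

Let $f=f_{(\om_0,0)}$, where $\om_0$ is generic for $\mathfrak m$ in both directions of time. The corresponding $a_\nu$ tends to $\frac\pi2G^{-3}$ in $C^2$ as $T\to\infty$. Along the $f$-orbit of $z_*$, each step advances the angle by $\eps^2\big(\frac{3\pi}2G_*^{-4}+\cO(\beta)\big)$. Let $g(z)$ be the advance of the angle under $f^n$. We can choose $n$, with $1\le n\eps^2\le2$, so that $g(z_*)=2\pi+\cO(\eps^2)$. By \eqref{twist}, $\partial_Gg\le-c$ and $|\partial_\alpha g|\le C$ on $\bA_1$.

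Suppose that the least action chain of this length has no two cyclically consecutive crossing indices. If $k+1$ is flat, then $z_{k+1}=f(z_k)$. Otherwise $k$ is flat, and $f_{\nu_{k+1}}-f$ vanishes at $z_{k-1}$. This difference is $C\eps^2$-Lipschitz, and $|z_k-z_{k-1}|\le C\eps^2$. In both cases
\[
|z_{k+1}-f(z_k)|\le C\eps^4 .
\]
Summing these errors over $n$ steps gives $g(z_k)=2\pi+\cO(\eps^2)$ for every $k$.

The angles $\alpha_k$ go around $\T$ in steps of size $\cO(\eps^2)$. So there is a flat index with $|\alpha_k-\alpha_*|\le C\eps^2$ in $\T$. The bounds on $g$ then give $|z_k-z_*|\le C\eps^2$. By flatness, $\Dt_{\nu_*}$ has a zero within $C\eps^2=CT^{-4/3}$ of $z_*$. This contradicts Proposition \ref{split}.

So there are two consecutive crossing indices. We relabel them as $n$ and $1$.
\end{proof}

\subsection{Shadowing orbits}

Fix $T$ and the points $z_k$ of Proposition \ref{chain}. We return to the given motion $q$, and consider its forward parabolic passages
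\[
\xi(s)=(s,0,z_0),\qquad s\in\R .
\]
The next proposition says that any compact piece of this curve is approximated by the $n$-th predecessors of a later piece. It plays the role of the $\lambda$-lemma in \cite{GMSS,SZ}.

\begin{prop}\label{shadow}
For every compact interval $J$ and every $\eta_0>0$, there is a compact interval $J'\subset(1/\eta_0,\infty)$ on which $\cP^n\xi(s)=(t,\dt^+,z^+)$ is defined, with
\[
t(J')=J,\qquad |\dt^+|+|z^+-z_0|<\eta_0 .
\]
\end{prop}

\begin{proof}
We call a compact interval of values of $s$ an \emph{$\eta$-sweep at $k$} if $\cP^{n-k}\xi(s)=(t,\dt^+,z^+)$ is defined on it, the values of $t$ cover an interval longer than $1/\eta$, and throughout
\[
|\dt^+|<\eta,\qquad |z^+-z_k|<\eta,\qquad t>1/\eta,\qquad \dist(q\cdot t,\Om)<\eta .
\]
There are $\eta$-sweeps at $n$ for all $\eta$, because $\Om$ is invariant and lies in the forward limit set of $q$.

Suppose that $k$ is crossing and that there are $\eta$-sweeps at $k$ for all $\eta$. Let $J_*$ be a compact interval. By minimality, every orbit that starts close enough to $\Om$ enters a given neighbourhood of $\om_k$ within a bounded time. So for small $\eta$ we can restrict the sweep to a subinterval on which $t$ covers exactly $t_\eta+J_*$, where
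\[
t_\eta\to+\infty,\qquad q\cdot t_\eta\to\om_k\qquad\text{as }\eta\to0 .
\]
After shifting time by $t_\eta$, these arcs of passages converge to $\xi_k(J_*)$, and the motion of the primaries converges to $\om_k$. We use this observation twice.

\emph{From one crossing index to the previous one.} Let $k>1$, and let $j<k$ be the previous crossing index. Work with the motion $\om_k$ and let $t\to0^-$. Then $\dt=\dt^-(\xi_k(t))\to0^+$. We claim that for $1\le l\le k-j$ the passage $\cP^l\xi_k(t)$ is defined and has
\[
\dt^+\asymp\dt,\qquad z^+=z_{k-l}+o(\sqrt\dt),
\]
with constants which may now depend on the chain.

For $l=1$ this follows from the definition of crossing and Lemma \ref{exc}, since $3/5>1/2$. If it holds for some $l<k-j$, then $k-l$ is flat. By \eqref{pm} the same passage has
\[
\dt^-=\dt^++o(\dt),\qquad z^-=z_{k-l-1}+o(\sqrt\dt).
\]
Lemma \ref{exc} applies again, and the claim follows.

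The time of $\cP^{k-j}\xi_k(t)$ tends to $-\infty$. So, given $\eta'>0$, there is a compact interval $J_*$ of negative $t$ on which this time varies by more than $1/\eta'$, while $|\dt^+|<\eta'$ and $|z^+-z_j|<\eta'$. By the observation and the continuity of $\cP$ in $(\om,\xi)$, there is an $\eta'$-sweep at $j$. By induction there are $\eta$-sweeps at $1$ for all $\eta$.

\emph{The last excursion.} Apply the observation with $k=1$ and a small interval $J_*$ centred at $0$. For small $\eta$, the resulting arc of passages has $|\dt^-|<\dt_0$ and $|z^--z_0|<\eta_0/2$. At one end $\dt^-$ exceeds a positive number independent of $\eta$. At the other end it is negative.

Follow the arc from the first end up to the first zero of $\dt^-$. On this half-open arc $\cP$ is defined. The time of the previous passage starts within a bounded distance of $t_\eta$ and tends to $-\infty$. So it covers exactly $J$ on some compact subarc, which defines $J'$. On this subarc the duration of the excursion tends to infinity as $\eta\to0$. By Lemma \ref{exc}, $\dt^-\to0$ uniformly on it, and the required estimates follow.
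\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
The index $n$ is crossing, and $\om_n$ is a limit of translates of $q$. So there are a compact interval $J_0$ and a number $\dt_1\in(0,\dt_0)$ such that $\dt^-$ takes, on $\xi(J_0)$, both a positive value and a value less than $-\dt_1$.

Apply Proposition \ref{shadow} repeatedly, with $\eta_0\to0$, to obtain intervals $J_1,J_2,\dots$ tending to $+\infty$. Put
\[
\Gamma_m=\cP^{mn}\xi(J_m).
\]
The map $\cP^{mn}$ is continuous near $\xi(J_m)$. So we can make $\Gamma_{m+1}$ as close to $\Gamma_m$ as we wish in the Hausdorff distance. In particular, we can arrange that $\dt^-$ takes values of both kinds on every $\Gamma_m$. As $\Gamma_m$ is connected, $\dt^-(\Gamma_m)\supset[-\dt_1,0]$.

By Lemma \ref{exc}, the forward solutions from $\Gamma_m$ have $r\ge c$. They have a passage, with $r\le C$, at a time in $J_m$. Before that time they reach a distance which tends to infinity with $m$.

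During the construction we also choose nested compact neighbourhoods $U_m$ of $\Gamma_m$ in the space of passages. We take $U_m$ so small that each solution from it stays within $c/2$ of a solution from $\Gamma_m$, up to time $\max J_m$. We then choose $\Gamma_{m+1}$ inside the interior of $U_m$.

For each $\dt\in[-\dt_1,0]$, compactness gives a passage in $\bigcap U_m$ with $\dt^-=\dt$. Its solution exists for all later times, satisfies $r\ge c/2$, and is oscillatory. By Lemma \ref{exc}, in the past it keeps $r\ge c$, and it is parabolic if $\dt=0$ and hyperbolic if $\dt<0$. The chosen passage is the first one on this solution, so different values of $\dt$ give different solutions.

In the original units $|x|\ge c/(2\eps)$, which exceeds $r_0$ when $T$ is large.
\end{proof}

\appendix
\section{A Liouville type lemma for the quadrupole kernel}\label{app}

For $u\in L^\infty(\R,\C)$ and $\Lambda>0$, put
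\[
u^\Lambda(\tau)=\int_\R\frac{u(\tau+\Lambda p(s))}{(s-i)^4}\,ds .
\]
We say that the scale $\Lambda$ is \emph{one-sided} for $u$ if $\re(c\,u^\Lambda)\ge0$ on $\R$, for some complex $c$ with $|c|=1$.

\begin{lem}\label{liouville}
If both $u$ and $\bar u$ have arbitrarily large one-sided scales, then $u$ is constant.
\end{lem}

\begin{proof}
Write $u^\Lambda(\tau)=\int u(\tau+\Lambda t)\psi(t)\,dt$, where $\psi(p(s))=2(1+s^2)^{-1}(s-i)^{-4}$. The real part of $\psi$ is even and asymptotic to $1/(18t^2)$. The imaginary part is odd and $\cO(|t|^{-7/3})$. Closing the contour in the lower half-plane gives
\[
\int\psi=0,\qquad \int t\,\im\psi(t)\,dt=\im\ \mathrm{p.v.}\!\int\frac{p(s)}{(s-i)^4}\,ds=\frac\pi6 .
\]
For a Schwartz function $\chi$, put $\chi_h=h^{-1}\int\chi(\cdot-ht)\psi(t)\,dt$. By dominated convergence, as $h\to0$ this tends in $L^1$ to
\[
\cD\chi=\frac1{36}\int\frac{\chi(\cdot+t)+\chi(\cdot-t)-2\chi}{t^2}\,dt-\frac{i\pi}6\chi' .
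\]
The transpose of $\cD$ has Fourier symbol $-\frac\pi{18}|\xi|-\frac\pi6\xi$.

\emph{Step 1: a limit at large scales.} Let $R_j\to\infty$ be one-sided scales of $u$ such that $u(R_j\,\cdot)$ has a weak$^*$ limit $v$. Take any $\Lambda$ and $c$ with $g=\re(c\,u^\Lambda)\ge0$. For real $\chi$,
\[
\int g(\tau)\chi(\tau/R_j)\,d\tau=\Lambda\re\Big(c\int u(R_jt)\,\chi_{\Lambda/R_j}(t)\,dt\Big).
\]
Taking a Gaussian $\chi$ shows that $g$ is integrable. In the limit we then obtain
\begin{equation}\label{mass}
\chi(0)\int g=\Lambda\re\Big(c\int v\,\cD\chi\Big).
\end{equation}
In Fourier terms, $\xi\,(-2c\,\widehat v+\bar c\,\widehat{\bar v})$ is constant on $\xi>0$.

A one-sided scale of $\bar u$, with direction $c_1$, shows in the same way that $\xi\,(\bar c_1\widehat v-2c_1\widehat{\bar v})$ is constant on $\xi>0$. The determinant $4cc_1-\bar c\,\bar c_1$ is not zero. Hence $\xi\widehat v$ is constant on each open half-line. So $v$ is a linear combination of $\mathbf 1_{t>0}$, $\log|t|$ and a polynomial. Being bounded, it has the form $v_0+v_1\mathbf 1_{t>0}$.

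\emph{Step 2: the limit is constant.} Since the $R_j$ are one-sided for $u$, the scale $1$ is one-sided for $v$. But
\[
v^1(\tau)=\frac{v_1}{3(s-i)^3},\qquad\text{where }p(s)=-\tau .
\]
The argument of $(s-i)^{-3}$ covers an open interval of length $3\pi$. Hence $v_1=0$. By \eqref{mass}, $g\equiv0$ for every one-sided scale of $u$. The same holds for $\bar u$.

\emph{Step 3: $u$ is constant.} Let $\kappa(\xi)=\int e^{i\xi p(s)}(s-i)^{-4}\,ds$. This function is real, and shifting the contour shows that it is smooth for $\xi\ne0$. For $\xi>0$, a shift to $\im s=-1$ gives $|\kappa(-\xi)|\le Ce^{-\xi/3}$.

For $\kappa(\xi)$ we shift to $\im s=1-\xi^{-1/2}$ and use $p(i+w)=i/3+iw^2/2+w^3/6$. As $\xi\to+\infty$, dominated convergence gives
\[
e^{\xi/3}\xi^{-3/2}\kappa(\xi)\to\int_{\R-i}e^{-w^2/2}w^{-4}\,dw=\frac{\sqrt{2\pi}}3 .
\]
So there is $\xi_0$ such that $|\kappa(\xi)|>|\kappa(-\xi)|$ for $\xi>\xi_0$.

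Let $\Lambda$ and $\Lambda_1$ be one-sided for $u$ and $\bar u$, with directions $c$ and $c_1$. By Step 2, on $\xi>0$,
\[
c\,\kappa(\Lambda\xi)\,\widehat u+\bar c\,\kappa(-\Lambda\xi)\,\widehat{\bar u}=0,\qquad
\bar c_1\kappa(-\Lambda_1\xi)\,\widehat u+c_1\kappa(\Lambda_1\xi)\,\widehat{\bar u}=0 .
\]
The determinant does not vanish for $\xi>\xi_0/\min(\Lambda,\Lambda_1)$. Both scales can be taken arbitrarily large, so $\widehat u$ and $\widehat{\bar u}$ vanish on $\xi>0$. The spectrum of the bounded function $u$ therefore lies in $\{0\}$, and $u$ is constant.
\end{proof}

\end{document}
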